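\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\br}{\boldsymbol r}
\newcommand{\fa}{\mathfrak a}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\partial}
\newcommand{\nn}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}_v}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\dif}{\,\mathrm d}
\allowdisplaybreaks

\begin{document}

\title[Sharp thresholds for kinetic equations with supercritical drifts]{Sharp Thresholds for Kinetic Fokker--Planck Equations with Supercritical Divergence-Free Drifts}
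\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study kinetic Fokker--Planck equations whose drift is divergence-free in velocity and belongs to $L^q_tL^{p_v}_vL^{p_x}_x$. In dimension $d\ge2$ we prove that the local $L^2$--$L^\infty$ estimate holds if and only if $\frac2q+\frac{4d}{p_x}+\frac d{p_v}<2$. For the Cauchy problem with $p_x,p_v\ge2$, we obtain bounded solutions as soon as $p_x>d$, however supercritical the drift is, for a range of sources that is optimal up to its boundary. These solutions are unique in a range that contains all the cases $p_x=p_v$. The estimates come from a commutator argument at a scale determined by the drift, and the counterexamples from a confining force.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the kinetic equation
\begin{align}\label{eq}
\p_tu=\Delta_vu+v\cdot\nn_xu+b\cdot\nn_vu+f,\qquad (t,x,v)\in\R^{1+2d},
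\end{align}
with a rough drift satisfying $\dv b=0$. We ask for which Lebesgue exponents of $b$ and $f$ its solutions can be estimated in $L^\infty$, locally and globally.

For $q\in[1,\infty]$ and $\bp=(p_x,p_v)\in[1,\infty]^2$, let $\|\cdot\|_{q,\bp}$ be the norm of $L^q_tL^{p_v}_vL^{p_x}_x$, in which $x$ is integrated first. For $\alpha>0$ put
$$\Lambda_\alpha(q,\bp):=\frac2q+\frac{\alpha d}{p_x}+\frac d{p_v}.$$
The dilation $(t,x,v)\mapsto(\lambda^2t,\lambda^3x,\lambda v)$ preserves the form of \eqref{eq} and multiplies $\|b\|_{q,\bp}$ by $\lambda^{1-\Lambda_3(q,\bp)}$. The drift is therefore called subcritical, critical or supercritical according as $\Lambda_3<1$, $\Lambda_3=1$ or $\Lambda_3>1$. We shall see that the weight $3$ is no longer the right one in the supercritical case. A supercritical drift can hinder the spreading in $x$, and the sharp conditions involve $\Lambda_\alpha$ with $\alpha>3$.

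\subsection{Background and motivation}

The smoothing properties of \eqref{eq} with regular coefficients go back to Kolmogorov \cite{Kol34} and H\"ormander \cite{Hor67}, and Bouchut \cite{Bou02} quantified the transfer of regularity from $v$ to $x$. For rough coefficients, local boundedness was obtained by Pascucci and Polidoro \cite{PP04}, and the Harnack inequality by Golse, Imbert, Mouhot and Vasseur \cite{GIMV19}. Unbounded drifts were considered in \cite{APR19} and, in the subcritical mixed-norm range, by Zhang \cite{Zhang}. The recent papers \cite{Aus26,JKY26} treat critical drifts without a divergence condition.

For the nondegenerate equation $\p_tu=\Delta u+b\cdot\nn u$ in $\R^n$ with $\operatorname{div}b=0$, the picture is well understood. Nash's $L^1$--$L^\infty$ estimate \cite{Nash58} does not depend on $b$. Local boundedness holds for $b\in L^q_tL^p_x$ with $\frac2q+\frac np<2$ \cite{NU12}, and Albritton and Dong \cite{AD23} showed that this condition is sharp.

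The work closest to ours is that of Chen and Ren \cite{CR26}, which to our knowledge is the only earlier treatment of these questions for \eqref{eq} with supercritical drifts. Let $(q_1,\bp_1)\in(2,\infty)^3$ and $(q_0,\bp_0)\in(1,\infty)^3$ be the exponents of $b$ and $f$, and write $T_i=2/q_i$ and $S_i=\Lambda_3(q_i,\bp_i)-T_i$. They prove local boundedness and global well-posedness provided that, for some $\beta\in(0,1)$,
\begin{align}\label{CR}
S_0<\beta(2-T_0),\qquad S_1<\beta(2-T_1),\qquad S_1+T_1<2-\beta.
\end{align}
The parabolic theory suggests that the optimal condition on the drift should be $\Lambda_3(q_1,\bp_1)<2$. We show that this is not so. The local threshold is $\Lambda_4(q_1,\bp_1)<2$, while for the global problem it is $p_{1,x}>d$.

\subsection{Main results}

When $p_{1,x}>d$, we associate with the drift the exponent
\begin{align}\label{defa}
\fa:=\max\Big\{3,\ \frac{2+2/q_1+d/p_{1,v}}{1-d/p_{1,x}}\Big\}
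=3+\frac{(\Lambda_3(q_1,\bp_1)-1)^+}{1-d/p_{1,x}}.
\end{align}
It is the least $\alpha\ge3$ such that $\Lambda_\alpha(q_1,\bp_1)\le\alpha-2$. Moreover, $\fa<4$ if and only if $\Lambda_4(q_1,\bp_1)<2$. For the Cauchy problem we extend $b$ and $f$ by zero to $t<0$ and make the following assumption.

\medskip
\noindent{\bf (H)} The exponents satisfy $q_1\in[1,\infty]$, $\bp_1\in[2,\infty]^2$, $(q_0,\bp_0)\in(1,\infty)^3$ and
\begin{align}\label{cond}
p_{1,x}>d,\qquad \Lambda_\fa(q_0,\bp_0)<2.
\end{align}
Furthermore $b\in L^2_{\rm loc}(\R^{1+2d})$, $\dv b=0$, and $\|b\|_{q_1,\bp_1;(0,T)}+\|f\|_{q_0,\bp_0;(0,T)}<\infty$ for every $T>0$.
\medskip

The last subscript indicates the set on which a norm is taken. The requirement $b\in L^2_{\rm loc}$ is only qualitative, and it is automatic if $q_1\ge2$. Weak solutions are understood as in \cite{CR26}; see Definition \ref{def}. The next two statements are abridged forms of Theorems \ref{thm:global} and \ref{thm:local}.

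\begin{theorem}\label{thm:A}
Under {\bf (H)}, equation \eqref{eq} has a global weak solution with $u|_{t\le0}=0$ and finite uniformly local energy, such that
$$\|u\|_{L^\infty((0,t)\times\R^{2d})}\le C\|f\|_{q_0,\bp_0;(0,t)},\qquad 0<t\le T.$$
The constant depends only on $d$, $T$, the exponents and $\|b\|_{q_1,\bp_1;(0,T)}$. The solution is unique among those that are bounded on finite time intervals, provided that
\begin{align}\label{uniq}
\Lambda_4(q_1,\bp_1)<2\qquad\text{or}\qquad \frac d{p_{1,v}}<1+\frac d{p_{1,x}}.
\end{align}
\end{theorem}

Let $Q_r:=\{|t|<r^2,\ |x|<r^3,\ |v|<r\}$.

\begin{theorem}\label{thm:B}
Let $(q_1,\bp_1)\in(1,\infty]^3$ and $\Lambda_4(q_1,\bp_1)<2$. If $\dv b=0$ and $\|b\|_{q_1,\bp_1;Q_2}\le K$, then every weak subsolution of \eqref{eq} in $Q_2$ with $f=0$ satisfies
$$\|u^+\|_{L^\infty(Q_1)}\le C(d,q_1,\bp_1,K)\|u^+\|_{L^2(Q_2)}.$$
\end{theorem}

For smooth $b$, let $P_{s,t}$ denote the evolution operator of \eqref{eq} with $f=0$. For $(q_1,\bp_1)$ as in {\bf (H)}, Proposition \ref{prop:smooth} gives the Nash-type estimate
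\begin{align}\label{nash}
\|P_{s,t}\|_{L^1\to L^\infty}\le C(t-s)^{-(1+\fa)d/2},\qquad 0\le s<t\le T,
\end{align}
where $C$ depends on $b$ only through $\|b\|_{q_1,\bp_1;(0,T)}$. Our third result shows that the exponents in these estimates are optimal.

\begin{theorem}\label{thm:C}
Let $d\ge2$, $(q_1,\bp_1)\in[1,\infty]^3$ and $(q_0,\bp_0)\in(1,\infty)^3$. All the drifts below satisfy $\dv b=0$.
\begin{enumerate}
\item[(i)] If $\Lambda_4(q_1,\bp_1)\ge2$, there are $b_n\in C_c^\infty$ with $\sup_n\|b_n\|_{q_1,\bp_1}<\infty$, and corresponding weak solutions $u_n\ge0$ in $Q_2$ with $f=0$, such that $\|u_n\|_{L^2(Q_2)}\to0$ and $\|u_n\|_{L^\infty(Q_1)}\ge\frac12$.
\item[(ii)] Suppose either that $p_{1,x}\le d$, or that $p_{1,x}>d$, $\Lambda_3(q_1,\bp_1)\ge1$ and $\Lambda_\fa(q_0,\bp_0)>2$. Then there are $b\in L^2$ and $f$, with $\|b\|_{q_1,\bp_1}+\|f\|_{q_0,\bp_0}<\infty$, for which \eqref{eq} has no bounded weak solution in $(0,1)\times\R^{2d}$.
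\item[(iii)] If $p_{1,x}>d$ and $\Lambda_3(q_1,\bp_1)\ge1$, there are $c,K>0$ with the following property. For each $t\in(0,\frac1{4d}]$, some $b\in C_c^\infty$ with $\|b\|_{q_1,\bp_1}\le K$ satisfies $\|P_{0,t}\|_{L^1\to L^\infty}\ge ct^{-(1+\fa)d/2}$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
Condition \eqref{CR} implies both \eqref{cond} and \eqref{uniq}. Indeed, it gives
$$S_1<\frac{(2-T_1)^2}{3-T_1}\le\frac23(2-T_1).$$
Hence $\Lambda_4(q_1,\bp_1)\le T_1+\frac43S_1<2$ and $d/p_{1,x}<\frac49$. By \eqref{defa}, $\fa\le3+\frac95(1-\beta)\le3/\beta$, and so $\Lambda_\fa(q_0,\bp_0)\le T_0+S_0/\beta<2$. Thus our results contain those of \cite{CR26}.

To see the size of the gain, take $d\ge2$ and $b\in L^\infty_tL^p_{x,v}$. Such a drift is subcritical for $p>4d$, and \cite{CR26} reaches $p>3d$. Here the local estimate holds exactly for $p>5d/2$. Global well-posedness holds for all $p>d$, with $f$ as in \eqref{cond}, and it fails for $p\le d$.
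\end{remark}

\begin{remark}\rm
The exponent $\fa$ has a simple meaning. During a time $\ell^2$, the force $-\ell^2x/h^2$ keeps a fixed proportion of the particles in the box $|x|\lesssim h$, $|v|\lesssim\ell$. Restricted to this box and this time interval, and with $h=\ell^\alpha$, it has norm of order $\ell^{2-\alpha+\Lambda_\alpha(q_1,\bp_1)}$. A supercritical drift of bounded norm can therefore reduce the spatial spread from $\ell^3$ to $\ell^\fa$. The weight $4$ appears because a force of size $\ell^{-2}$, which is needed to carry the box into $Q_1$ in time $\ell^2$, also confines it to $h=\ell^4$.
\end{remark}

\begin{remark}\rm
We do not decide the borderline case $\Lambda_\fa(q_0,\bp_0)=2$, nor uniqueness when both conditions in \eqref{uniq} fail. In the subcritical range $\fa=3$, and \eqref{cond} is the usual scaling condition on $f$.
\end{remark}

The main step is Proposition \ref{prop:gain}, which shows that no stronger confinement is possible. Instead of treating $b\cdot\nn_vu$ as a source for the Kolmogorov semigroup, as in \cite{Zhang,CR26}, we pair the equation with a Fourier multiplier whose commutator with the transport operator is positive. This device comes from the theory of averaging lemmas \cite{JLT22,AL21,Zhu23}. What we add is its localization to the frequencies $|\xi|\sim\ell^{-\fa}$, $|\eta|\lesssim\ell^{-1}$, at which the drift term can be absorbed. Related embeddings, with the flux and the gradient in different Lebesgue spaces, were obtained by another method in \cite{DNZ26}. The global bound then follows from a truncation argument in the manner of Boccardo and Gallou\"et \cite{BG89}, and does not rely on the local one. The idea of dragging a concentrated profile into the cylinder, used for Theorem \ref{thm:C}(i), is taken from \cite{AD23}; we combine it with confinement in $x$.

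\subsection{Organization of the paper}

Section \ref{sec2} collects the notation and some standard tools. Section \ref{sec3} contains the commutator estimate and the local theory. The Cauchy problem is solved in Section \ref{sec4}, and Theorem \ref{thm:C} is proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Mixed norms and anisotropic blocks}

We write $z=(x,v)$, $Y:=\p_t-v\cdot\nn_x$ and $\|g\|_{\bp}:=\big\|\|g\|_{L^{p_x}_x}\big\|_{L^{p_v}_v}$. The norm of $L^p(\R^{2d})$ is $\|\cdot\|_p$, and $\langle\cdot,\cdot\rangle$ is the pairing in $z$. Operations on exponents act componentwise, and a prime denotes the conjugate exponent. H\"older's and Young's inequalities hold in mixed norms \cite{BP61}. For a set $A\subset\R^{1+2d}$ and $\vartheta>0$,
\begin{align}\label{ind}
\|\one_A\|_{q,\bp}=\|\one_A\|_{\vartheta q,\vartheta\bp}^{\vartheta}.
\end{align}

Fix a radial function $\chi\in C_c^\infty(\R^d;[0,1])$, equal to $1$ on $\{|x|\le1\}$ and supported in $\{|x|<2\}$. Let $(\xi,\eta)$ be the Fourier variables of $(x,v)$, and let $\alpha\ge3$. For $n\in C_c^\infty(\R^{2d})$ and $\ell\in(0,1]$, we denote by $n_\ell(D)$ the multiplier with symbol $n(\ell^\alpha\xi,\ell\eta)$. Young's inequality and scaling give the Bernstein estimate
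\begin{align}\label{bern}
\|n_\ell(D)g\|_{\br}+\ell\|\nn_vn_\ell(D)g\|_{\br}\le C\,\ell^{-\alpha d(\frac1{p_x}-\frac1{r_x})-d(\frac1{p_v}-\frac1{r_v})}\|g\|_{\bp},\qquad \bp\le\br.
\end{align}
For $j\ge0$, let $\mathcal S_j$ be the multiplier with symbol $\chi(2^{-\alpha j}\xi)\chi(2^{-j}\eta)$, and put $\cR_j:=\mathcal S_{j+1}-\mathcal S_j$.

\subsection{Two iteration lemmas}

We use the following elementary facts; see \cite[Lemmas 7.1 and 6.1]{Giu03}.

\begin{lemma}\label{lem:it}
{\rm (i)} Let $\vartheta,B,C>1$. There is $c=c(\vartheta,B,C)>0$ such that every nonnegative sequence with $a_{n+1}\le CB^na_n^\vartheta$ and $a_0\le c$ tends to zero.

{\rm (ii)} Let $G\ge0$ be bounded on $[\frac32,2]$, and let $A\ge0$, $\gamma>0$. If $G(\tau)\le\frac12G(\sigma)+A(\sigma-\tau)^{-\gamma}$ for all $\frac32\le\tau<\sigma\le2$, then $G(\frac32)\le C(\gamma)A$.
\end{lemma}

\subsection{Smooth drifts}\label{sec:smooth}

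Let $b\in C_b^\infty(\R^{1+2d})$ and $\dv b=0$. The stochastic flow associated with \eqref{eq} is then smooth and preserves Lebesgue measure, and the Feynman--Kac formula gives the following standard facts. For data in $C_c^\infty$, the Cauchy problem has a smooth solution that is a Schwartz function of $z$, locally uniformly in time. The operators $P_{s,t}$ preserve positivity and integrals, and they are contractions on every $L^p$. Finally,
\begin{align}\label{adj}
(r,x,v)\mapsto(P^*_{t-r,t}\,g)(-x,v)\quad\text{solves \eqref{eq} with $f=0$ and drift $-b(t-r,-x,v)$}.
\end{align}
The reflected drift is divergence-free and has the same mixed norms as $b$.

\section{Local boundedness of weak subsolutions}\label{sec3}

In this section $b\in L^2_{\rm loc}$, $\dv b=0$ and $f\in L^1_{\rm loc}$ on the domain under consideration.

\begin{definition}\label{def}
Let $Q\subset\R^{1+2d}$ be a bounded open set. A function $u\in L^\infty(Q)$ with $\nn_vu\in L^2(Q)$ is a weak subsolution of \eqref{eq} in $Q$ if
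$$Yu\le\Delta_vu+b\cdot\nn_vu+f$$
in the sense of distributions, and a weak solution if equality holds. On an unbounded set we require this on each bounded open subset. A global weak solution is a weak solution in $\R^{1+2d}$.
\end{definition}

The following chain rule is known (compare \cite[Section 3]{Zhang}). We include its short proof.

\begin{lemma}\label{lem:chain}
Let $u$ be a weak subsolution in $Q$, and let $\Phi\in C^2(\R)$ be nondecreasing on a closed interval containing the values of $u$. Then
\begin{align}\label{chain}
Y\Phi(u)\le\Delta_v\Phi(u)+b\cdot\nn_v\Phi(u)+f\Phi'(u)-\Phi''(u)|\nn_vu|^2.
\end{align}
If $u$ is a weak solution, equality holds for every $\Phi\in C^2(\R)$. Moreover, for $k\in\R$ the function $(u-k)^+$ is a weak subsolution with source $f\one_{\{u>k\}}$.
\end{lemma}

\begin{proof}
Let $\varrho_\eps$ be a standard mollifier on $\R^{1+2d}$, and set
$$g_\eps(t,x,v):=\int\varrho_\eps(s,\bar x,\bar v)\,g(t+s,x+\bar x-t\bar v,v+\bar v)\dif s\dif\bar x\dif\bar v.$$
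This operation produces smooth functions, preserves inequalities, and commutes with $Y$ and $\nn_v$. Hence $Yu_\eps\le\Delta_vu_\eps+(b\cdot\nn_vu+f)_\eps$ pointwise on compact subsets of $Q$, for small $\eps$. Multiply by $\Phi'(u_\eps)$ and use the classical chain rule. Along a subsequence, $u_\eps\to u$ boundedly almost everywhere, $\nn_vu_\eps\to\nn_vu$ in $L^2_{\rm loc}$, and the last term converges in $L^1_{\rm loc}$. This proves \eqref{chain} and the statement for solutions. For the last assertion, apply \eqref{chain} to smooth convex functions $\Phi_n(r)\to(r-k)^+$ with $0\le\Phi_n'\uparrow\one_{(k,\infty)}$.
\end{proof}

\subsection{Gain of regularity via a commutator estimate}

Let $I$ be an open interval of length at most $T$. In this subsection, space-time norms are taken on $I\times\R^{2d}$. We consider a bounded real function $w$ such that
$$(1+|v|)w\in L^\infty_tL^2_z,\qquad \nn_vw\in L^2,\qquad bw\in L^1,\qquad \dv(bw)=b\cdot\nn_vw\in L^1.$$
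We assume that
\begin{align}\label{weq}
Yw=\dv F+b\cdot\nn_vw+\mu,
\end{align}
where $F\in L^2$ and $\mu$ is a signed measure of finite total variation $\|\mu\|$. Put
$$E:=\|w\|_{L^\infty_tL^2_z}^2+\|\nn_vw\|_{L^2}^2+\|F\|_{L^2}^2+\|w\|_{L^\infty}\|\mu\|.$$

\begin{proposition}\label{prop:gain}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $q_1\in[1,\infty]$, $\bp_1\in[2,\infty]^2$, $p_{1,x}>d$, $\|b\|_{q_1,\bp_1}\le K$, and $\alpha=\fa$.
\item[(b)] $\alpha=4$, and $\|w\|_{L^\infty}\|bw\|_{L^1}$ is added to $E$.
\end{enumerate}
Then
\begin{align}\label{gain1}
\|w-\mathcal S_jw\|_{L^2}^2\le C4^{-j}E,\qquad j\ge0,
\end{align}
where $C=C(d,q_1,\bp_1,K)$ in case {\rm (a)} and $C=C(d)$ in case {\rm (b)}. If $(q,\bp)\in[1,\infty]^3$ and $\Lambda_\alpha(q,\bp)<2$, then
\begin{align}\label{gain2}
\|w^2\|_{q',\bp'}\le CE,
\end{align}
where $C$ depends in addition on $T$, $q$ and $\bp$.
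\end{proposition}

\begin{proof}
By homogeneity we may assume that $E=1$. Fix $\ell=2^{-j}$ and $h:=\ell^\alpha\le\ell^3$.

{\bf Step 1.} We first derive the commutator inequality. Choose a radial $\varphi\in C_c^\infty(\R^d\setminus\{0\};[0,1])$ that equals $1$ for $1\le|\xi|\le2^{\alpha+1}$, and define
$$\pi(\xi,\eta):=\varphi(\xi)\chi(\eta),\qquad n:=\frac{\xi\cdot\eta}{|\xi|^2}\,\pi,\qquad m:=n\pi.$$
Since $\nn\chi$ vanishes for $|\eta|\le1$,
\begin{align}\label{pos}
\xi\cdot\nn_\eta m=\pi^2+\frac{\xi\cdot\eta}{|\xi|^2}\,\varphi^2\;\xi\cdot\nn(\chi^2)(\eta)\ge\pi^2-C|\eta|^2.
\end{align}
The symbol $m$ is real and even, so $\cM:=m_\ell(D)$ is self-adjoint and maps real functions to real functions. By \eqref{bern} it is bounded on $L^2$ and on $L^\infty$, uniformly in $\ell$. Set
$$y(t):=\|\pi_\ell(D)w(t)\|_2,\qquad \mathcal D(t):=\langle b\cdot\nn_vw,\cM w\rangle(t)=-\langle bw,\nn_v\cM w\rangle(t).$$

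Let $g$ be real with $(1+|v|)g\in L^2(\R^{2d})$. The Fourier transform of $v\cdot\nn_xg$ is $-\xi\cdot\nn_\eta\hat g$. We normalize the transform to be unitary, integrate by parts in $\eta$, and use \eqref{pos} to obtain
\begin{align}\label{comm}
\begin{split}
2\langle v\cdot\nn_xg,\cM g\rangle&=\frac\ell h\int(\xi\cdot\nn_\eta m)(h\xi,\ell\eta)\,|\hat g|^2\dif\xi\dif\eta\\
&\ge\frac\ell h\Big(\|\pi_\ell(D)g\|_2^2-C\ell^2\|\nn_vg\|_2^2\Big).
\end{split}
\end{align}
Now let a superscript $\eps$ denote mollification in time only, on an interval $J\Subset I$. This commutes with $Y$. The function $\cM w^\eps(t)$ has all its derivatives in $L^2\cap L^\infty$, so it may be paired with the mollified equation \eqref{weq}. We get
\begin{align*}
\tfrac12\tfrac{\rm d}{{\rm d}t}\langle w^\eps,\cM w^\eps\rangle
&=\langle v\cdot\nn_xw^\eps,\cM w^\eps\rangle-\langle F^\eps,\cM\nn_vw^\eps\rangle\\
&\quad+\langle\mu^\eps,\cM w^\eps\rangle+\langle(b\cdot\nn_vw)^\eps,\cM w^\eps\rangle.
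\end{align*}
Integrate over $J$. The left side and the terms containing $F$ and $\mu$ contribute at most $CE=C$ in absolute value. The last term converges to $\int_J\mathcal D$ as $\eps\to0$, because $(b\cdot\nn_vw)^\eps$ converges in $L^1$ while $\cM w^\eps$ is uniformly bounded and converges in $L^2$. We apply \eqref{comm}, let $\eps\to0$ and $J\uparrow I$, and use $h/\ell\le\ell^2$. The result is
\begin{align}\label{basic}
\|y\|_{L^2(I)}^2\le C\ell^2+C\,\frac h\ell\int_I|\mathcal D(t)|\dif t.
\end{align}

{\bf Step 2.} We claim that
\begin{align}\label{claim}
\|y\|_{L^2(I)}\le C\ell.
\end{align}
In case (b), the second expression for $\mathcal D$ and \eqref{bern} give $\int_I|\mathcal D|\le C\ell^{-1}\|bw\|_{L^1}\|w\|_{L^\infty}\le C\ell^{-1}$. Since $h=\ell^4$, the claim follows from \eqref{basic}.

In case (a), define $\br$ by $\frac1{\br}=\frac12-\frac1{\bp_1}$. As $\cM=n_\ell(D)\pi_\ell(D)$, estimate \eqref{bern} yields
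$$\|\cM w(t)\|_{\br}+\ell\|\nn_v\cM w(t)\|_{\br}\le Ch^{-d/p_{1,x}}\ell^{-d/p_{1,v}}\,y(t).$$
Applying H\"older's inequality to each of the two expressions for $\mathcal D$, we find
$$|\mathcal D(t)|\le C\ell^{-1}h^{-d/p_{1,x}}\ell^{-d/p_{1,v}}\,\|b(t)\|_{\bp_1}\,e(t)\,y(t),$$
where $e(t):=\min\{\ell\|\nn_vw(t)\|_2,\|w(t)\|_2\}$. We have $e\le1$, $y\le1$ and $\|e\|_{L^2(I)}\le\ell$. Writing $\|y\|_{L^2(I)}=\ell Z$, we deduce that
$$\int_I\|b(t)\|_{\bp_1}\,e\,y\dif t\le K\|e\|_{L^{2q_1'}(I)}\|y\|_{L^{2q_1'}(I)}\le K(\ell^2Z)^{1/q_1'}.$$
The definition of $\fa$ gives $h^{1-d/p_{1,x}}\ell^{-2-d/p_{1,v}}\le\ell^{2/q_1}$. Hence \eqref{basic} becomes
$$\ell^2Z^2\le C\ell^2+CK\ell^{2/q_1+2/q_1'}Z^{1/q_1'},\qquad\text{that is,}\qquad Z^2\le C+CKZ^{1/q_1'}.$$
Since $Z$ is finite and $1/q_1'\le1$, this proves \eqref{claim}.

{\bf Step 3.} We have $\cR_j=r_\ell(D)$ with $r(\xi,\eta)=\chi(2^{-\alpha}\xi)\chi(\eta/2)-\chi(\xi)\chi(\eta)$. Here $|r|\le1$, and for $|\eta|\le1$ the function $r$ vanishes unless $1\le|\xi|\le2^{\alpha+1}$. Thus $|r|\le\pi+|\eta|$, and \eqref{claim} gives
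$$\|\cR_jw\|_{L^2}\le\|y\|_{L^2(I)}+\ell\|\nn_vw\|_{L^2}\le C2^{-j}.$$
Summation over the blocks proves \eqref{gain1}.

Next write $\cR_j=\tilde r_\ell(D)\cR_j$, where $\tilde r\in C_c^\infty$ equals $1$ on the support of $r$. Use \eqref{bern} from $L^2$ to $L^{2\bp'}$, and interpolate in time with $\|\cR_jw\|_{L^\infty_tL^2_z}\le1$. This gives
$$\|\cR_jw\|_{2q',2\bp'}\le C\ell^{-\frac{\alpha d}{2p_x}-\frac d{2p_v}}\,\ell^{\frac1{q'}}=C2^{-j(1-\Lambda_\alpha(q,\bp)/2)},$$
which is summable. Also $\|\mathcal S_0w\|_{2q',2\bp'}\le CT^{1/(2q')}$. Therefore $\|w\|_{2q',2\bp'}\le C$, and this is \eqref{gain2}.
\end{proof}

\subsection{Local boundedness}

Let $Q_r^t:=Q_r\cap((-\infty,t)\times\R^{2d})$. The local form of our assumption is the following.

\medskip
\noindent{\bf ($\widetilde{\text H}$)} We have $(q_i,\bp_i)\in(1,\infty]^3$ for $i=0,1$, and
$$\Lambda_4(q_1,\bp_1)<2,\qquad\Lambda_\alpha(q_0,\bp_0)<2,$$
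where $\alpha=\fa$ if $p_{1,v}\ge2$, and $\alpha=4$ otherwise. Moreover $b\in L^2(Q_2)$, $\dv b=0$ in $Q_2$, $\|b\|_{q_1,\bp_1;Q_2}\le K$, and $\|f\|_{q_0,\bp_0;Q_2}<\infty$.
\medskip

Note that this forces $p_{1,x}>2d$, $\alpha\le4$ and $\Lambda_\alpha(q_1,\bp_1)<2$.

\begin{theorem}\label{thm:local}
Assume {\bf ($\widetilde{\text H}$)}, and let $u$ be a weak subsolution of \eqref{eq} in $Q_2$. For $|t|\le1$,
$$\|u^+\|_{L^\infty(Q_1^t)}+\|\nn_vu^+\|_{L^2(Q_1^t)}\le C\big(\|u^+\|_{L^2(Q_2^t)}+\|f\|_{q_0,\bp_0;Q_2^t}\big),$$
where $C$ depends only on $d$, the exponents and $K$.
\end{theorem}

\begin{proof}
Put $I:=(-4,t)$ and $\mathcal A:=\|f\|_{q_0,\bp_0;Q_2^t}$. For $k\ge0$ and $r\in[1,2]$, define
$$\Psi(k,r):=\sum_{i=0,1}\big\|\one_{\{u>k\}\cap Q_r^t}\big\|_{q_i',\bp_i'}.$$

{\bf Step 1.} Let $1\le\tau<\sigma\le2$, $\delta:=\sigma-\tau$ and $M\ge\|u^+\|_{L^\infty(Q_\sigma^t)}+\mathcal A$. Choose $\phi\in C_c^\infty(Q_\sigma;[0,1])$ with $\phi=1$ on $Q_\tau$ and
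$$|\nn_v\phi|^2+|\Delta_v\phi|+|Y\phi|\le C\delta^{-2}.$$
Set $u_k:=(u-k)^+$, $w:=u_k\phi$ and $A:=\{u>k\}\cap Q_\sigma^t$. By H\"older's inequality,
$$\cE:=\delta^{-2}M^2\int_A(1+|b|)+M\int_A|f|\le C\delta^{-2}M^2\Psi(k,\sigma).$$
Apply \eqref{chain} to $u_k$ with $\Phi(r)=r^2$, and test with $\phi^2$ times a cutoff in time. Since $\dv b=0$, for almost every $s\in I$ we get
\begin{align*}
\|w(s)\|_2^2+2\int_{-4}^s\!\int\phi^2|\nn_vu_k|^2
\le\int_{-4}^s\!\int\Big[u_k^2(Y+\Delta_v-b\cdot\nn_v)\phi^2+2|f|u_k\phi^2\Big]\le C\cE.
\end{align*}
Consequently, on $I\times\R^{2d}$,
\begin{align}\label{en}
\|w\|_{L^\infty_tL^2_z}^2+\|\nn_vw\|_{L^2}^2\le C\cE.
\end{align}

By Lemma \ref{lem:chain} there is a nonnegative Radon measure $\nu$ on $Q_2$ such that $Yu_k=\Delta_vu_k+b\cdot\nn_vu_k+f\one_{\{u>k\}}-\nu$. Hence $w$ satisfies \eqref{weq} with
$$F:=\nn_vw-2u_k\nn_v\phi,\qquad\mu:=g-\phi\nu,$$
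where
$$g:=u_k(Y+\Delta_v-b\cdot\nn_v)\phi+f\phi\one_{\{u>k\}}.$$
We have $\|F\|_{L^2}^2+M\|g\|_{L^1}+M\|bw\|_{L^1}\le C\cE$. To control $\nu$, test \eqref{weq} with a smooth nonincreasing function $\zeta(s)\in[0,1]$ that vanishes near $t$. This is legitimate because $w$, $F$ and $\mu$ have compact support in $z$ and vanish near $s=-4$. The terms in divergence form drop out, and
$$\int\zeta\phi\dif\nu=\int\zeta g+\int\zeta'w\le\|g\|_{L^1}.$$
Letting $\zeta\uparrow\one_{(-\infty,t)}$, we obtain $\|\mu\|\le2\|g\|_{L^1}$. Thus $E\le C\cE$ in both cases of Proposition \ref{prop:gain}. We use case (a), with drift $b\one_{Q_2}$, if $p_{1,v}\ge2$, and case (b) otherwise.

{\bf Step 2.} The conditions $\Lambda_\alpha(q_i,\bp_i)<2$ are open. So there is $\vartheta>1$ such that \eqref{gain2} applies with $(q',\bp')=(\vartheta q_i',\vartheta\bp_i')$ for $i=0,1$. If $\bar k>k$, then $w\ge\bar k-k$ on $\{u>\bar k\}\cap Q_\tau^t$. By \eqref{ind} and Step 1,
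\begin{align}\label{DG}
\Psi(\bar k,\tau)\le C\Big(\frac{M^2\,\Psi(k,\sigma)}{(\bar k-k)^2(\sigma-\tau)^2}\Big)^{\vartheta}.
\end{align}

Now fix $\frac32\le\tau<\sigma\le2$, put $G(r):=\|u^+\|_{L^\infty(Q_r^t)}$, and take $M:=G(\sigma)+\mathcal A$. We may assume that $M>0$. Let
$$k_n:=M(\tfrac12-2^{-n-2}),\qquad r_n:=\tau+2^{-n}\delta,\qquad a_n:=\delta^{-2\vartheta/(\vartheta-1)}\Psi(k_n,r_n).$$
By \eqref{DG}, $a_{n+1}\le C16^{\vartheta n}a_n^\vartheta$. Let $\bar p<\infty$ be the largest of the exponents $q_i'$, $p_{i,x}'$, $p_{i,v}'$. H\"older's and Chebyshev's inequalities give
$$\Psi(k_0,r_0)\le C\big|\{u>M/4\}\cap Q_2^t\big|^{1/\bar p}\le C\big(\|u^+\|_{L^2(Q_2^t)}/M\big)^{2/\bar p}.$$
Put $\gamma:=\bar p\vartheta/(\vartheta-1)$. By Lemma \ref{lem:it}(i), either $M\le C\delta^{-\gamma}\|u^+\|_{L^2(Q_2^t)}$, or $a_n\to0$ and hence $G(\tau)\le M/2$. In both cases
$$G(\tau)\le\tfrac12G(\sigma)+C(\sigma-\tau)^{-\gamma}\big(\|u^+\|_{L^2(Q_2^t)}+\mathcal A\big).$$
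Lemma \ref{lem:it}(ii) gives the required bound for $G(\frac32)$. The gradient bound then follows from \eqref{en} with $k=0$, $\tau=1$, $\sigma=\frac32$ and $M=G(\frac32)+\mathcal A$.
\end{proof}

Theorem \ref{thm:B} is the case $f=0$, $t=1$.

\section{Global boundedness and well-posedness}\label{sec4}

Assumption {\bf (H)} allows drifts for which the local estimate is false, so the global bound cannot be obtained by covering. We estimate the adjoint equation instead, beginning with smooth drifts.

\begin{proposition}\label{prop:smooth}
Let the exponents be as in {\bf (H)}. Suppose that $b\in C_b^\infty$, $\dv b=0$ and $\|b\|_{q_1,\bp_1;(0,T)}\le K$. Then \eqref{nash} holds, and for $f\in C_c^\infty$ and $0<t\le T$,
\begin{align}\label{kry}
\Big\|\int_0^tP_{s,t}f(s)\dif s\Big\|_\infty\le C\|f\|_{q_0,\bp_0;(0,t)}.
\end{align}
The constants depend only on $d$, $T$, the exponents and $K$.
\end{proposition}

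\begin{proof}
Let $\rho$ solve \eqref{eq} with $f=0$ on $[0,T]$, starting from a probability density $\rho(0)\in C_c^\infty$. We apply Proposition \ref{prop:gain}(a) twice. Its qualitative hypotheses hold by Section \ref{sec:smooth}.

{\bf Step 1.} For $\lambda>0$ put $w:=\lambda(1-e^{-\rho/\lambda})$, so that $0\le w\le\min\{\lambda,\rho\}$. Then \eqref{weq} holds with
$$F=\nn_vw,\qquad\mu=\lambda^{-1}e^{-\rho/\lambda}|\nn_v\rho|^2\ge0.$$
Integrating the equation gives $\|\mu\|\le\int w(T)\le1$. Moreover $|\nn_vw|^2\le\lambda\mu$ and $\|w(t)\|_2^2\le\lambda$, so $E\le4\lambda$. Since $w\ge\lambda/2$ on $\{\rho>\lambda\}$, estimate \eqref{gain2} shows that
$$\|\one_{\{\rho>\lambda\}}\|_{q',\bp';(0,T)}\le C\lambda^{-1}\qquad\text{whenever }\Lambda_\fa(q,\bp)<2.$$
All of $q_0'$, $p_{0,x}'$, $p_{0,v}'$ lie in $(1,\infty)$. For small $\eps>0$ we may therefore take $(q',\bp')=(1\pm\eps)(q_0',\bp_0')$. By \eqref{ind} and Minkowski's inequality,
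$$\|\rho\|_{q_0',\bp_0';(0,T)}\le\int_0^\infty\|\one_{\{\rho>\lambda\}}\|_{q_0',\bp_0';(0,T)}\dif\lambda\le C\int_0^\infty\min\{\lambda^{-1+\eps},\lambda^{-1-\eps}\}\dif\lambda\le C.$$
The same argument works on any shorter interval. By \eqref{adj}, it gives $\|P_{\cdot,t}^*g\|_{q_0',\bp_0';(0,t)}\le C$ for every probability density $g\in C_c^\infty$. Now \eqref{kry} follows from H\"older's inequality.

{\bf Step 2.} We follow Nash's argument. Put $\gamma:=(1+\fa)d/2$, and take $w=\rho$ on $I=(t/2,t)$, with $F=\nn_v\rho$ and $\mu=0$. The energy identity shows that $\|\rho(\cdot)\|_2$ is nonincreasing and that $E\le2\|\rho(t/2)\|_2^2$. By \eqref{bern}, $\|\mathcal S_j\rho(s)\|_2^2\le C4^{j\gamma}$. Hence \eqref{gain1} gives
$$\|\rho(t)\|_2^2\le\frac2t\|\rho\|_{L^2(I\times\R^{2d})}^2\le C_14^{-j}t^{-1}\|\rho(t/2)\|_2^2+C4^{j\gamma}.$$
Choose the least $j\ge0$ with $C_14^{-j}t^{-1}\le2^{-\gamma-1}$. Then $4^j\le C/t$. So the finite number $N:=\sup_{0<t\le T}t^\gamma\|\rho(t)\|_2^2$ satisfies $N\le N/2+C$.

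By positivity, density and translation in time, we conclude that $\|P_{s,t}\|_{L^1\to L^2}\le C(t-s)^{-\gamma/2}$. By \eqref{adj}, the same bound holds from $L^2$ to $L^\infty$. Composing the two bounds proves \eqref{nash}.
\end{proof}

For $z_0=(x_0,v_0)$, the Galilean translation $g^{z_0}(t,x,v):=g(t,x+x_0-tv_0,v+v_0)$ preserves the form of \eqref{eq} and the mixed norms. With $B$ the unit ball of $\R^{2d}$, define
$$[u]_t:=\sup_{z_0\in\R^{2d}}\|\nn_vu^{z_0}\|_{L^2((0,t)\times B)}.$$
Together with the $L^\infty$ norm, this quantity controls the uniformly local energy used in \cite{CR26}.

\begin{theorem}\label{thm:global}
Under {\bf (H)}, there is a global weak solution of \eqref{eq} with $u|_{t\le0}=0$ such that
\begin{align}\label{glob}
\|u\|_{L^\infty((0,t)\times\R^{2d})}+[u]_t\le C\|f\|_{q_0,\bp_0;(0,t)},\qquad0<t\le T<\infty.
\end{align}
Here $C$ depends only on $d$, $T$, the exponents and $\|b\|_{q_1,\bp_1;(0,T)}$. If \eqref{uniq} holds, then $u$ is the only global weak solution that vanishes for $t\le0$ and is bounded on $(0,T)\times\R^{2d}$ for every $T$.
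\end{theorem}

\begin{proof}
Let $b_n$ be the convolution of $b\one_{\{t<n\}}$ with a space-time mollifier of width $1/n$ supported in $\{t>0\}$. Then $b_n\in C_b^\infty$, $\dv b_n=0$ and $b_n\to b$ in $L^2_{\rm loc}$. Also $\|b_n\|_{q_1,\bp_1;(0,T)}\le\|b\|_{q_1,\bp_1;(0,T)}$ for every $T$. Let $P^n_{s,t}$ be the corresponding evolution operators.

{\bf Step 1.} We begin with existence. Choose $f_n\in C_c^\infty((0,\infty)\times\R^{2d})$ with $\|f_n-f\|_{q_0,\bp_0;(0,n)}\le1/n$, and put $u_n(t):=\int_0^tP^n_{s,t}f_n(s)\dif s$. Estimate \eqref{kry} bounds $u_n$ in $L^\infty$. Let $\phi\in C_c^\infty(\R^{2d})$ equal $1$ on $B$. Multiplying the equation for $u_n^{z_0}$ by $u_n^{z_0}\phi^2$, we obtain
$$\int_0^t\!\int|\nn_vu_n^{z_0}|^2\phi^2\le\frac12\int_0^t\!\int(u_n^{z_0})^2(\Delta_v-v\cdot\nn_x-b_n^{z_0}\cdot\nn_v)\phi^2+\int_0^t\!\int f_n^{z_0}u_n^{z_0}\phi^2.$$
By H\"older's inequality and \eqref{kry}, the right side is at most $C\|f_n\|_{q_0,\bp_0;(0,t)}^2$. So \eqref{glob} holds for $u_n$ and $f_n$, uniformly in $n$.

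Along a diagonal subsequence, $u_n\to u$ weakly-$*$ in $L^\infty$ on each finite time interval, and $\nn_vu_n\to\nn_vu$ weakly in $L^2_{\rm loc}$. Since $b_n\to b$ strongly in $L^2_{\rm loc}$, the limit is a global weak solution. It satisfies \eqref{glob} by lower semicontinuity.

{\bf Step 2.} For uniqueness, let $u$ now be the difference of two solutions. Fix $T>0$ and $0\le\psi\in C_c^\infty((0,T)\times\R^{2d})$, and define
$$\rho_n(s):=\int_s^T(P^n_{s,t})^*\psi(t)\dif t\ge0.$$
These functions are bounded in $L^\infty((0,T);L^1\cap L^\infty)$, uniformly in $n$. For $\eps\in(0,1]$ and $R\ge1$, put
$$\chi_R:=\chi(x/R^{1+\eps})\chi(v/R),\qquad D_R:=(0,T)\times\{|x|\le2R^{1+\eps},\ |v|\le2R\}.$$
By Lemma \ref{lem:chain}, $Yu^2=\Delta_vu^2+b\cdot\nn_vu^2-2|\nn_vu|^2$. We also have
$$2|\nn_vu^2\cdot\nn_v\chi_R^2|\le2|\nn_vu|^2\chi_R^2+8u^2|\nn_v\chi_R|^2,\qquad|Y\chi_R|\le CR^{-\eps}.$$
Therefore, for $t<T$,
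$$(Y-\Delta_v-b_n\cdot\nn_v)(u^2\chi_R^2)\le\chi_R^2(b-b_n)\cdot\nn_vu^2+Cu^2\big(R^{-\eps}+R^{-1}|b_n|\big)\one_{D_R}.$$
Test this inequality with $\rho_n$. The left side gives $\int u^2\chi_R^2\psi$. For fixed $R$, the first term on the right tends to zero in $L^1(D_R)$ as $n\to\infty$. Hence
\begin{align}\label{un}
\int u^2\chi_R^2\psi\le C\Big(R^{-\eps}+R^{-1}\sup_n\int_{D_R}|b_n|\rho_n\Big),
\end{align}
with $C$ independent of $R$. It remains to show that the supremum is $o(R)$ for a suitable $\eps$.

Suppose first that $d/p_{1,v}<1+d/p_{1,x}$. As $p_{1,x}>d$, we have $\kappa:=|d/p_{1,v}-d/p_{1,x}|<1$. Choose $\eps$ with $(1+\eps)\kappa<1$, and put $p:=\min\{p_{1,x},p_{1,v}\}$. H\"older's inequality gives $\|b_n\|_{1,(p,p);D_R}\le CR^{(1+\eps)\kappa}$. Since $\rho_n$ is bounded in $L^\infty_tL^{p'}_z$, the supremum is $o(R)$.

Suppose next that $\Lambda_4(q_1,\bp_1)<2$, and take $\eps=1$. Choose $(q,\bp)\in(1,\infty)^3$ with $q\le q_1$ and $\bp\le\bp_1$, and with reciprocals so close to those of $(q_1,\bp_1)$ that
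$$\Lambda_4(q,\bp)<2,\qquad\|b_n\|_{q,\bp;D_R}\le CR^{1/2}.$$
Since $\fa<4$, estimate \eqref{kry} holds with $(q,\bp)$ in place of $(q_0,\bp_0)$. By duality, $\|\rho_n\|_{q',\bp';(0,T)}\le C\|\psi\|_{L^1}$. So the supremum is $O(R^{1/2})$.

In both cases, letting $R\to\infty$ in \eqref{un} gives $\int u^2\psi=0$. Hence $u=0$.
\end{proof}

\section{Sharpness of the exponents}\label{sec5}

Throughout this section $d\ge2$. We first construct the confining drift.

Put $\bar\chi:=\chi(\cdot/2)$. For each $i\le d$ choose an index $j\ne i$, and define
$$\mathcal V_i(v):=\p_{v_j}(v_j\bar\chi(v))\,e_i-\p_{v_i}(v_j\bar\chi(v))\,e_j.$$
The matrix $\mathcal V$ with columns $\mathcal V_i$ has compact support, equals the identity for $|v|\le2$, and has divergence-free columns. Fix $\zeta\in C_c^\infty((-2,3);[0,1])$ with $\zeta=1$ on $[-1,2]$.

Let $\ell\in(0,1]$, $\alpha>0$ and $h:=\ell^\alpha$. Let $V:\R\to\R^d$ be affine, and let $X'=-V$. Define
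\begin{align*}
H&:=\frac{|x-X(t)|^2}{h^2}+\frac{|v-V(t)|^2}{\ell^2},\\
b_\ell&:=-\zeta\Big(\frac t{\ell^2}\Big)\,\bar\chi\Big(\frac{x-X(t)}h\Big)\,\mathcal V\Big(\frac{v-V(t)}\ell\Big)\Big[\frac{\ell^2}{h^2}(x-X(t))+V'\Big],
\end{align*}
and write $L:=\Delta_v+v\cdot\nn_x+b_\ell\cdot\nn_v$.

\begin{lemma}\label{lem:trap}
We have $b_\ell\in C_c^\infty$ and $\dv b_\ell=0$. For all $(q,\bp)\in[1,\infty]^3$,
\begin{align}\label{bnorm}
\|b_\ell\|_{q,\bp}\le C\big(\ell^{2-\alpha}+|V'|\big)\ell^{\Lambda_\alpha(q,\bp)}.
\end{align}
In $O:=\{-\ell^2<t<2\ell^2,\ H<4\}$ we have
\begin{align}\label{Heq}
(\p_t-L)H=-2d\,\ell^{-2}.
\end{align}
\end{lemma}

\begin{proof}
The bracket in the definition of $b_\ell$ does not depend on $v$, so $\dv b_\ell=0$. The drift vanishes unless $|t|\le3\ell^2$, $|x-X|\le4h$ and $|v-V|\le4\ell$, which gives \eqref{bnorm}. In $O$ we have $b_\ell=-\ell^2h^{-2}(x-X)-V'$, and hence
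$$(v\cdot\nn_x+b_\ell\cdot\nn_v)H=\frac{2V\cdot(x-X)}{h^2}-\frac{2V'\cdot(v-V)}{\ell^2}=\p_tH.$$
Since $\Delta_vH=2d\ell^{-2}$, identity \eqref{Heq} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
{\bf Step 1.} We prove (i) and (iii). Put $t_*:=\ell^2/(4d)$, and suppose that $X(t_*)=V(t_*)=0$. Choose $u_0\in C_c^\infty(\R^{2d};[0,1])$ equal to $1$ where $H(0,\cdot)\le1$ and supported where $H(0,\cdot)<2$. Let $u(t):=P_{0,t}u_0\ge0$, with drift $b_\ell$.

By \eqref{Heq}, the function $U:=1-H-2dt/\ell^2$ satisfies $(\p_t-L)U=0$ in $O$. The set $\{t\ge0,\ U\ge0\}$ is a compact subset of $O$, and $u\ge U$ on its initial and lateral boundary. The classical weak maximum principle gives
\begin{align}\label{low}
u(t_*,0,0)\ge U(t_*,0,0)=\tfrac12.
\end{align}
On the other hand,
\begin{align}\label{small}
\|u(t)\|_2^2\le\|u_0\|_2^2\le\|u_0\|_1\le C\ell^{(1+\alpha)d}.
\end{align}

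For (i), take $\alpha=4$ and $V(t)=4(1-t/t_*)e_1$. Then $|V'|=16d\ell^{-2}$, and \eqref{bnorm} gives
$$\|b_\ell\|_{q_1,\bp_1}\le C\ell^{\Lambda_4(q_1,\bp_1)-2}\le C.$$
Since $|v-4e_1|<\sqrt2\,\ell$ on the support of $u_0$, the initial datum vanishes for $|v|\le2$. So $u$, extended by zero to $t<0$, is a weak solution in $Q_2$. Letting $\ell\to0$ in \eqref{low} and \eqref{small} proves (i).

For (iii), take $\alpha=\fa$ and $X=V=0$. The assumption $\Lambda_3(q_1,\bp_1)\ge1$ means that $\Lambda_\fa(q_1,\bp_1)=\fa-2$. Thus $\|b_\ell\|_{q_1,\bp_1}\le C$ by \eqref{bnorm}. By \eqref{low} and \eqref{small}, $\|P_{0,t_*}\|_{L^1\to L^\infty}\ge c\ell^{-(1+\fa)d}$, which is (iii).

{\bf Step 2.} We prove (ii). There is $\alpha>0$ such that
\begin{align}\label{choice}
\Lambda_\alpha(q_1,\bp_1)>\alpha-2,\qquad\Lambda_\alpha(q_0,\bp_0)>2.
\end{align}
Indeed, any large $\alpha$ works if $p_{1,x}\le d$, and otherwise we take $\alpha$ slightly smaller than $\fa$.

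Let $X=V=0$. For $k\ge1$ put $\ell_k:=4^{-k}$ and $t_k:=2^{-k}$, and let $H_k$ be the function $H$ with $\ell=\ell_k$. The intervals $(t_k-2\ell_k^2,t_k+3\ell_k^2)$ are disjoint and contained in $(0,1)$. Define
$$b(t):=\sum_{k\ge1}b_{\ell_k}(t-t_k),\qquad f(t):=\sum_{k\ge1}k\,\ell_k^{-2}\,\zeta\Big(\frac{t-t_k}{\ell_k^2}\Big)\one_{\{H_k<4\}}.$$
By \eqref{bnorm} and \eqref{choice},
$$\|b\|_{q_1,\bp_1}+\|f\|_{q_0,\bp_0}\le C\sum_{k\ge1}\Big(\ell_k^{2-\alpha+\Lambda_\alpha(q_1,\bp_1)}+k\,\ell_k^{\Lambda_\alpha(q_0,\bp_0)-2}\Big)<\infty.$$
Since $d\ge2$, estimate \eqref{bnorm} also gives $\|b_{\ell_k}\|_{L^2}\le C\ell_k^3$. Hence $b\in L^2$.

Suppose that $u$ is a weak solution in $(0,1)\times\R^{2d}$ with $|u|\le M$. In the open set
$$O_k:=\{-\ell_k^2<t-t_k<2\ell_k^2,\ H_k<4\}$$
the drift is smooth and $f=k\ell_k^{-2}$. So $u$ is smooth there, by H\"ormander's hypoellipticity theorem \cite{Hor67}. By \eqref{Heq}, the function
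$$U_k:=\frac k{2d+1}\Big(\frac{t-t_k}{\ell_k^2}-H_k\Big)$$
solves the same equation as $u$ in $O_k$. The set $\{U_k\ge0,\ t\le t_k+\ell_k^2\}$ is a compact subset of $O_k$, and $u-U_k\ge-M$ wherever $U_k=0$. The weak maximum principle on this set yields
$$M\ge u(t_k+\ell_k^2,0,0)\ge\frac k{2d+1}-M.$$
This is impossible for large $k$.
\end{proof}

\end{document}
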